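\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\diag}{\operatorname{diag}}

\title[Level sets of the Lagrange constant]
{Dimension of the level sets of the Lagrange constant in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider simultaneous Diophantine approximation in dimension at least two, with
an arbitrary norm. We show that, for every $c\ge0$, the set of vectors with
Lagrange constant exactly $c$ has the same Hausdorff dimension as the set of
vectors with Lagrange constant at least $c$. This also holds for linear forms,
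and it fails in dimension one. For $m\times n$ matrices with $m+n\ge3$, we obtain
the equality whenever the larger set has dimension greater than $mn-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quality of the approximations of a system of linear forms, at the rate given
by Dirichlet's theorem, is measured by a single number. Fix positive integers
$m,n$, put $d=m+n$, and fix norms on $\R^m$ and $\R^n$, both written $|\cdot|$.
The \emph{Lagrange constant} of a real $m\times n$ matrix $A$ is
$$\kappa(A)=\liminf_{q\in\Z^n,\ |q|\to\infty}\ \min_{p\in\Z^m}|Aq-p|^m|q|^n .$$
The case $n=1$ is simultaneous approximation, and the case $m=1$ is that of one
linear form. The values of $\kappa$ form the \emph{Lagrange spectrum}. We write
$HD$ for Hausdorff dimension, with $HD(\emptyset)=0$, and set
$$D(c)=HD(\kappa^{-1}([c,\infty))).$$
Our problem is to determine the dimension of the level set $\kappa^{-1}(c)$.

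For $m=n=1$, continued fractions are available. Hall \cite{Ha} proved that every
small $c$ is a value of $\kappa$, and Moreira \cite{Mo} proved that $D$ is
continuous. Moreira and Villamil \cite{MV} showed that
$HD(\kappa^{-1}(c))=D(c)$ on the closure of the interior of the spectrum. Some
restriction on $c$ is needed: if $\sqrt{12}<1/c<\sqrt{13}$, the level set is
empty although $D(c)>1/2$.

For general $m$ and $n$, Schmidt \cite{Sc} proved that $D(c)\to mn$ as $c\to0$.
Simmons \cite{Si} obtained the expansion
\begin{equation}\label{simmons}
D(c)=mn-\frac{V_mV_n}{2\zeta(d)}\,\frac{mn}{d}\,c+o(c),
\end{equation}
where $V_m,V_n$ are the volumes of the unit balls and, in this formula only,
$\zeta$ is Riemann's function.

Less is known about individual values when $d\ge3$. For vectors, Akhunzhanov
\cite{Ak} located points of the spectrum in short intervals near $0$. Recently,
Kleinbock \cite{Kl} proved that the spectrum is dense in an interval, and Cheung,
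Wang and Zhang \cite{CWZ} proved that every small $c$ is attained by a vector of
$\R^2$.

The level set $\kappa^{-1}(c)$ is the borderline case of a set of exact
approximation order $\psi$. When $\psi$ decays faster than Dirichlet's rate, such
a set has the dimension of the set of all $\psi$-approximable points. This is due
to Bugeaud \cite{Bu} and Bugeaud and Moreira \cite{BM} for numbers, and to Bandi
and de Saxc\'e \cite{BS} for vectors; for matrices, see He, Li and Wang
\cite{HLW}. At Dirichlet's rate the answer has to be different, since almost
every matrix is then $\psi$-approximable. It is given by the following theorem.

\begin{theorem}\label{main}
Let $m+n\ge3$ and let the norms be arbitrary. The equality
$$HD(\kappa^{-1}(c))=HD(\kappa^{-1}([c,\infty)))$$
holds
\begin{itemize}
\item for every $c\ge0$, if $n=1$ or $m=1$;
\item for every $c\ge0$ such that $D(c)>mn-1$, in general.
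\end{itemize}
\end{theorem}

For vectors and linear forms the dimension therefore concentrates at every level,
and $c\mapsto HD(\kappa^{-1}(c))$ is non-increasing on all of $[0,\infty)$. For
all $m+n\ge3$, the expansion \eqref{simmons} holds for the level sets themselves.
We make no claim when $m,n\ge2$ and $0<D(c)\le mn-1$.

The plan of the proof comes from \cite{MV}. There, a subsystem that cannot be
connected to a fixed orbit has forced continuations, and hence small dimension.
Connections are then used to insert almost extremal blocks, very sparsely, into
the points of an unstable Cantor set. We follow both steps for a diagonal flow on
the space of lattices. This flow has neutral directions, so each connection
slightly twists the norms. We use these twists to reach the level $c$. The main
work is to show that, if they cannot reach it, then continuations are forced and
the dimension is zero.

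Changing approximation constants by twisting the norm is an idea that goes back
to Cassels \cite{Ca} and Adams \cite{Ad}. Obtaining new directions from
commutators is familiar from Brin \cite{Br} and from Einsiedler and Katok
\cite{EK}. The cone of Section \ref{connection} is modelled on the Lie wedges of
\cite{HHL}.

\section{Preliminaries}

\subsection{Approximation constants and lattices}

We assume $d\ge3$ throughout. Let $X$ be the space of unimodular lattices in
$\R^d=\R^m\oplus\R^n$, and let
$$g_t=\begin{pmatrix}e^{nt/d}I&0\\0&e^{-mt/d}I\end{pmatrix},\qquad
u(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad
s(C)=\begin{pmatrix}I&0\\C&I\end{pmatrix}.$$
Then $g_tu(B)g_{-t}=u(e^tB)$ and $g_ts(C)g_{-t}=s(e^{-t}C)$. Let $Z$ be the
identity component of the group of block diagonal matrices
$z=\diag(z_1,z_2)$ in $SL_d(\R)$, and let $\mathfrak z$ be its Lie algebra. The
elements of $Z$ commute with the flow $g_t$.

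For $v=(x,y)$ put $|v|=\max\{|x|,|y|\}$ and $\Phi(v)=|x|^m|y|^n$, so that
$\Phi(v)=\inf_t|g_tv|^d$. For $P\in X$ put
$$f(P)=\min\{|v|^d:v\in P\setminus\{0\}\}.$$
The ratio $f(hP)/f(P)$ tends to $1$ as $h\to I$, uniformly in $P$. By Mahler's
criterion, $\{f\ge c\}$ is compact for $c>0$. If $\Lambda_A=u(A)\Z^d$, Dani's
correspondence \cite{Da} takes the form
\begin{equation}\label{dani}
\kappa(A)=\liminf_{t\to\infty}f(g_t\Lambda_A).
\end{equation}
Indeed, both sides vanish if $Aq\in\Z^m$ for some integer $q\ne0$. Otherwise the
vector $v=(Aq-p,q)$, $q\neq0$, reaches the value $\Phi(v)$ at time
$\log(|q|/|Aq-p|)$. As long as $\Phi(v)$ is bounded, this time tends to infinity
exactly when $|q|$ does.

We also use that the lattices $g_t\Lambda_A$, with $t\ge0$ and $A$ arbitrary, are
dense in $X$. This follows from the equidistribution of expanding horospheres
\cite[Proposition 2.2.1]{KM}.

Matrices are measured in the Euclidean operator norm. The \emph{size} of
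$h\in SL_d(\R)$ is $\max\{\|h-I\|,\|h^{-1}-I\|\}$. An element $h$ of small size,
with blocks $h_{ij}$, factors uniquely as
\begin{equation}\label{factor}
h=s(h_{21}h_{11}^{-1})\,\zeta(h)^{-1}u(\beta(h)),
\end{equation}
where $\beta(h)=h_{11}^{-1}h_{12}$ and
$\zeta(h)^{-1}=\diag(h_{11},\,h_{22}-h_{21}h_{11}^{-1}h_{12})\in Z$.

\subsection{Results on entropy and dimension}

By an \emph{ergodic measure} we mean a compactly supported probability measure on
$X$ which is invariant and ergodic for the flow. Its entropy is that of $g_1$.

\begin{lemma}\label{entropy}
If $0<c<c'$ and $0\le\alpha<D(c')$, there is an ergodic measure with entropy
greater than $\alpha$ on whose support $f>c$.
\end{lemma}

\begin{proof}
Take $c''\in(c,c')$ and the compact set
$K=\{P:f(g_tP)\ge c''\text{ for all }t\ge0\}$. Fix $r>0$ much smaller than the
injectivity radius on $K$. By \eqref{dani}, the set $\kappa^{-1}([c',\infty))$ is
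covered by countably many homothetic copies of sets
$$N=\{B:\|B\|\le r,\ u(B)P\in K\},\qquad P\in K.$$
One of these has dimension greater than $\alpha$. If $B,B'\in N$ and
$\|B-B'\|\ge re^{-j}$, then $e^i\|B-B'\|\in[r,3r]$ for some integer
$0\le i\le j$. At time $i$, the orbits of $u(B)P$ and $u(B')P$ are a definite
distance apart. So the topological entropy of $g_1|_K$ is at least the upper box
dimension of $N$. The variational principle gives a $g_1$-invariant measure on
$K$ with entropy greater than $\alpha$. Average its images under $g_t$,
$0\le t\le1$, and take a suitable ergodic component.
\end{proof}

The Lyapunov exponents of $g_1$ are $1$, $0$ and $-1$. The entropy formula of
Ledrappier and Young \cite{LY} therefore reads as follows (see \cite[\S7]{EL} for
the homogeneous setting).

\begin{theorem}\label{LY}
Let $\mu$ be an ergodic measure with entropy $H$. Its conditional measures on the
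orbits of $\{u(B)\}$, and on those of $\{s(C)\}$, have pointwise dimension $H$
almost everywhere. In particular, if $\mu(Y_0)=1$, then for almost every $P$ the
sets
$$\{B:u(B)P\in Y_0\}\quad\text{and}\quad\{C:s(C)P\in Y_0\}$$
have Hausdorff dimension at least $H$ in every neighbourhood of $0$.
\end{theorem}

\subsection{The twisted sets $zY$}

From now on, $\mu$ is an ergodic measure with entropy $H>0$ and $Y$ is its
support. For $z\in Z$, the set $zY$ is also compact and invariant. Its level is
the positive continuous function
$$F(z)=\min_{P\in Y}f(zP)=\inf\{\Phi(zv):P\in Y,\ v\in P\setminus\{0\}\}.$$

\begin{lemma}\label{nomin}
The function $F$ has no local minimum. Hence every open subset of $\{F\ge c\}$ is
contained in $\{F>c\}$.
\end{lemma}

\begin{proof}
By compactness, $F(z)=\Phi(zv)$ for a vector $v$ of a lattice in $Y$. Write
$zv=(x,y)$, where $x,y\ne0$. If $m\ge2$, there are matrices $z_1\in SL_m(\R)$
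arbitrarily close to $I$ with $z_1x=\lambda x$ and $0<\lambda<1$. Then
$F(\diag(z_1,I)z)\le\lambda^mF(z)$. If $m=1$, argue with $y$ instead.
\end{proof}

\section{Proof of the main theorem}

\subsection{Connection of orbits}\label{connection}

Our matrices will be built by successive corrections. A \emph{state} is a tuple
$(A,t,z,C,P)$ with $z\in Z$, $P\in Y$ and
$$g_t\Lambda_A=z\,s(C)P.$$
We call $t$ its time, $z$ its \emph{twist} and $P$ its \emph{point}. There are two
ways to pass to a new state.

A \emph{wait} of length $\tau$ replaces $(t,C,P)$ by
$(t+\tau,e^{-\tau}C,g_\tau P)$.

A \emph{$\delta$-jump}, for small $\delta$, is allowed when $\|C\|\le\delta$. It
is given by an element $h$ of size at most $\delta$ such that $hP\in Y$. Use
\eqref{factor} to write $hs(-C)=s(-C')\zeta^{-1}u(B)$. Then
$u(B)s(C)P=\zeta s(C')hP$, and so
\begin{equation}\label{jump}
(A+e^{-t}z_1Bz_2^{-1},\ t,\ z\zeta,\ C',\ hP)
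\end{equation}
is a state. Here $B$, $C'$ and $\zeta-I$ are $O(\delta)$. They do not depend on
$z$, and $\zeta\to\zeta(h)$ as $C\to0$.

The next definition describes the directions in which very small jumps can move
the twist.

\begin{definition}
A \emph{$\delta$-chain} is a sequence of products
$\zeta(h_1)\cdots\zeta(h_j)$, $0\le j\le J$, where each $h_i$ has size at most
$\delta$ and $h_iY\cap Y\ne\emptyset$. The cone $\W$ consists of the
$\xi\in\mathfrak z$ such that, for all $\tau,\delta>0$, some $\delta$-chain stays
within $\delta$ of the arc $\{e^{t\xi}:0\le t\le\tau\}$ and ends within $\delta$
of $e^{\tau\xi}$.
\end{definition}

\begin{lemma}\label{limit}
Let $\omega_k\in Z$ be products of a bounded number of factors. Suppose that each
factor is either $\zeta(h)$ with $hY\cap Y\ne\emptyset$, or $e^\eta$ with
$\eta\in\W$, and that $h\to I$ and $\eta\to0$ as $k\to\infty$. If
$r_k\to0^+$ and $(\omega_k-I)/r_k\to\xi$, then $\xi\in\W$.

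In particular, $\W$ is convex and $\W\cap(-\W)$ is a Lie algebra.
\end{lemma}

\begin{proof}
Fix $\tau$ and $\delta$. For large $k$, the powers $\omega_k^j$ with
$0\le j\le\tau/r_k$ are uniformly close to $e^{jr_k\xi}$, and so are the
intermediate partial products. Fix such a $k$. Replacing each of the finitely
many factors $e^\eta$ by a sufficiently precise chain gives the required
$\delta$-chain. For the last assertion, consider $e^{r\xi}e^{r\eta}$ and
$e^{r\xi}e^{r\eta}e^{-r\xi}e^{-r\eta}$ as $r\to0$.
\end{proof}

\begin{lemma}\label{connect}
Given $\xi\in\W$ and a small $\delta>0$, there is $T$ with the following
property. Take any $\tau\in[0,1]$, any $P'\in Y$, and any state with twist $z$
and $\|C\|\le1$. From this state starts a sequence of waits and $\delta$-jumps,
of total duration $T$, such that
\begin{enumerate}
\item each jump is preceded and followed by a wait of length at least $1$;
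\item each twist is $zw$, with $w$ within $\delta$ of
$\{e^{t\xi}:0\le t\le\tau\}$;
\item the last state has point $P'$, $\|C\|\le\delta$ and
$\|w-e^{\tau\xi}\|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to bound the duration, since the first wait can be prolonged.

Let first $\tau=0$, and let $\epsilon$ be much smaller than $\delta$. By
ergodicity there are $P_0\in Y$ and $T_1<T_2$ such that the orbit of $P_0$ is
$\epsilon$-dense in $Y$ during each of the intervals $[0,T_1]$ and
$[T_1+1,T_2]$. Wait until $\|C\|\le\epsilon$ and jump to the first piece of this
orbit. Wait until the point, now on the second piece, is $\epsilon$-close to
$g_{-1}P'$. Jump to $g_{-1}P'$ and wait one unit of time. The twist has been
multiplied by $I+O(\epsilon)$, and the final $C$ is $O(\epsilon)$.

In general, after reducing $\delta$, it suffices to treat the finitely many
$\tau$ in a fine subdivision of $[0,1]$. For each of them fix a $\delta/2$-chain
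as in the definition of $\W$, and points $P_i\in Y$ with $h_iP_i\in Y$. For
$i=1,\dots,J$, go to $P_i$ by the case $\tau=0$ with precision $\epsilon$, and
jump by $h_i$. Finally go to $P'$. As $\epsilon\to0$, the resulting factors $w$
approach the terms of the chain.
\end{proof}

\subsection{Twisting towards the cusp}

Let $S\subset Z$ be the closure of the semigroup generated by $\exp\W$. This
subsection is devoted to the following result.

\begin{proposition}\label{unbounded}
If $H>mn-1$, or if $\min\{m,n\}=1$, then $SY$ is not relatively compact in $X$.
\end{proposition}

We start by finding elements of $\W$. For $P\in Y$, let $\Theta(P)$ be the set of
limits of $C/\|C\|$ as $C\to0$, $C\ne0$, $s(C)P\in Y$. This compact set depends
measurably on $P$ and is constant along orbits. So it equals a fixed set $\Theta$
almost everywhere. Let $Y_0$ be the set of $P\in Y$ such that
\begin{itemize}
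\item $\Theta(P)=\Theta$;
\item the forward orbit of $P$ accumulates on all of $Y$;
\item $u(B)P\in Y$ for some arbitrarily small $B\ne0$.
\end{itemize}
By ergodicity and Theorem \ref{LY}, $\mu(Y_0)=1$. Let $\Theta'$ be the set of
limits of $B/\|B\|$ as $B\to0$, $B\ne0$, $u(B)Y_0\cap Y_0\ne\emptyset$. Note that
$\Theta'=-\Theta'$.

\begin{lemma}\label{bracket}
The sets $\Theta$ and $\Theta'$ are not empty. If $H>mn-1$, then
$\Theta\cup(-\Theta)$ and $\Theta'$ are whole unit spheres. Moreover,
$$\pm\diag(BC,-CB)\in\W\qquad\text{for all }B\in\Theta',\ C\in\Theta.$$
\end{lemma}

\begin{proof}
For a typical $P$, the set $N=\{C:s(C)P\in Y_0\}$ has dimension at least $H$. At
each point of $N$, the limit directions of secants of $N$ belong to $\Theta$. If
$\Theta$ were empty, $N$ would be countable. If some line misses
$\Theta\cup(-\Theta)$, then a fixed double cone around that line, placed at any
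point of $N$, contains no other nearby point of $N$. In that case $N$ is covered
by countably many Lipschitz graphs over a hyperplane, and $H\le mn-1$. The same
reasoning applies to $\Theta'$.

Now choose $B_k\to0$ with directions tending to $B$, and $P_k\in Y_0$ with
$u(B_k)P_k\in Y_0$. Since $\Theta(P_k)=\Theta$, there are $C_k\to0$ with
directions tending to $C$ and $s(C_k)P_k\in Y$. The element
$h_k=u(B_k)s(-C_k)$ sends $s(C_k)P_k$ to $u(B_k)P_k$, and
$$\zeta(h_k)=\diag\big((I-B_kC_k)^{-1},\,I-C_kB_k\big).$$
Lemma \ref{limit} with $r_k=\|B_k\|\|C_k\|$ gives the plus sign. The minus sign
follows from $-B\in\Theta'$.
\end{proof}

If $H>mn-1$, the matrices in this lemma span $\mathfrak z$. Then $S=Z$, and $Z$
can make any vector as short as we like. This proves the first case of
Proposition \ref{unbounded}.

For the second case, pass if necessary to dual lattices and exchange the two
blocks of coordinates. This turns the flow for $(m,n)$ into the flow for $(n,m)$,
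and it respects sizes, the factorization \eqref{factor} and relative compactness.
So we may suppose, for the rest of this subsection, that
$$n=1,\qquad m\ge2,\qquad SY\text{ is relatively compact},$$
and look for a contradiction. We identify $Z$ with $GL_m^+(\R)$ by its upper
block. Thus $\zeta(h)=h_{11}^{-1}$, each $B$ is a column, and each $C$ is a row.

Say that $S$ \emph{contains a shear} if there are a column $w\ne0$ and a row
$\sigma\ne0$ with $\sigma w=0$ and the following property: whenever $\sigma x>0$
and $\lambda>0$, some element of $S\cap SL_m(\R)$ sends $x$ to $x+\lambda w$. For
instance, this happens if $\eta$ is nilpotent of rank one and $e^{\tau\eta}\in S$
for all $\tau>0$.

\begin{lemma}\label{shear}
The semigroup $S$ contains no shear.
\end{lemma}

\begin{proof}
Suppose it does. For $P\in Y$, let $R(P)$ be the smallest subspace spanned by
vectors of $P$ that contains $(w,0)$. Then $R(g_tP)=g_tR(P)$. For $1\le k\le m$,
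the eigenvalues of $g_t$ on $\bigwedge^k\R^d$ are $e^{kt/d}$ and $e^{(k-d)t/d}$.
Hence, if $R(P)\ne\R^d$, the covolume of $g_tP\cap R(g_tP)$ tends to $0$ or to
$\infty$ as $t\to\infty$. By Poincar\'e recurrence, $R(P)=\R^d$ for almost every
$P$.

For such a $P$, the ray $\{\lambda(w,0):\lambda>0\}$ is dense in $\R^d/P$ by
Kronecker's theorem. So there are $(x,y)\in P$ and $\lambda>0$ such that
$(x+\lambda w,y)$ is arbitrarily short and $\sigma x=\sigma(x+\lambda w)>0$. This
is a nonzero vector of a lattice in $SY$, which contradicts relative compactness.
\end{proof}

Fix $b_0\in\Theta'$ and $\sigma_0\in\Theta$, so that $\pm b_0\sigma_0\in\W$. By
Lemma \ref{shear}, $\sigma_0b_0\ne0$. Let $\pi=b_0\sigma_0/(\sigma_0b_0)$. This is
the projection of $\R^m$ onto $\R b_0$ along $E'=\ker\sigma_0$, and
$\pm\pi\in\W$. With $e_d$ the last coordinate vector and
$E=\R b_0\oplus\R e_d$, we have
$$\R^d=E\oplus E',\qquad E'\ne0.$$

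\begin{lemma}\label{commute}
Every $\xi\in\W$ commutes with $\pi$.
\end{lemma}

\begin{proof}
For $\tau>0$ and $t\in\R$, the matrix
$e^{t\pi}\exp(\tau e^{-|t|}\xi)e^{-t\pi}$ belongs to $S$. Letting $t\to\pm\infty$
shows that $e^{\tau\eta}\in S$ for $\eta=\pi\xi(I-\pi)$ and for
$\eta=(I-\pi)\xi\pi$. Both are nilpotent of rank at most one, so both vanish by
Lemma \ref{shear}.
\end{proof}

Fix $P\in Y_0$. We call $h$ a \emph{return} if $hP=g_tP$ for some $t$. The next
two lemmas turn the infinitesimal restriction of Lemma \ref{commute} into exact
restrictions on returns.

\begin{lemma}\label{split}
Every return of sufficiently small size preserves $E$ and $E'$.
\end{lemma}

\begin{proof}
Write $\beta=\beta(h)$ and $\sigma=h_{22}^{-1}h_{21}$. We first show that, for
all sufficiently small $h$ with $hP\in Y$,
\begin{equation}\label{lines}
\beta\in\R b_0\quad\text{and}\quad\sigma\in\R\sigma_0 .
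\end{equation}
Suppose that $s(C)P$ and $u(B)P$ belong to $Y$. Then each of $h$, $h^{-1}$,
$hs(-C)$ and $u(B)h^{-1}$ sends a point of $Y$ into $Y$. From
$(h^{-1})_{11}=(I-\beta\sigma)^{-1}h_{11}^{-1}$ and
$(h^{-1})_{21}=-\sigma(h^{-1})_{11}$ we obtain
\begin{align}
\zeta(hs(-C))\,\zeta(h^{-1})&=(I-\beta C)^{-1}(I-\beta\sigma)
 =I+\frac{\beta(C-\sigma)}{1-C\beta},\label{first}\\
\zeta(h)\,\zeta(u(B)h^{-1})&=(I-\beta\sigma)(I-B\sigma)^{-1}
 =I+\frac{(B-\beta)\sigma}{1-\sigma B}.\label{second}
\end{align}
Both have the form $I+w\rho$, with $w$ a column and $\rho$ a row. In the
decomposition $\R^m=\R b_0\oplus E'$, and with $e^\tau=(1+w_1\rho_1)^{-1}$,
\begin{equation}\label{residual}
e^{\tau\pi}(I+w\rho)-I=
\begin{pmatrix}0&e^\tau w_1\rho_2\\ w_2\rho_1&w_2\rho_2\end{pmatrix}.
\end{equation}

Suppose that $\beta\notin\R b_0$ along a sequence $h\to I$. Choose $C\to0$ with
$s(C)P\in Y$ and directions tending to $\sigma_0$. Pass to a subsequence of the
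$h$ such that $\|\sigma\|=o(\|C\|)$. In \eqref{first} we then have $w_2\ne0$,
$\rho_1\ne0$ and $\|\rho_2\|=o(|\rho_1|)$. So the matrix \eqref{residual} is not
zero, and its lower right block is negligible compared with its lower left block.
Any limit of its normalizations is a nonzero matrix with zero diagonal blocks.
That limit belongs to $\W$ by Lemma \ref{limit}, contrary to Lemma \ref{commute}.
This proves the first half of \eqref{lines}.

In particular, all small $B$ with $u(B)P\in Y$ lie in $\R b_0$. Suppose now that
$\sigma\notin\R\sigma_0$ along a sequence $h\to I$. Take such nonzero $B\to0$, and
a subsequence of the $h$ with $\|\beta\|=o(\|B\|)$. In \eqref{second} we have
$\rho_2\ne0$, $w_1\ne0$ and $\|w_2\|=o(|w_1|)$. The lower right block of
\eqref{residual} is now negligible compared with the upper right one, and we
reach the same contradiction. This proves \eqref{lines}.

The conditions \eqref{lines} say that $h^{-1}e_d\in E$ and $hE'\subset\R^m$. Let
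$h$ be a small return. As $hP$ lies on the orbit of $P$, there are arbitrarily
small nonzero $B\in\R b_0$ and $C\in\R\sigma_0$ with $u(B)hP,\,s(C)hP\in Y$.
Applying \eqref{lines} to $u(B)h$ gives $h^{-1}(e_d-B)\in E$, so $h^{-1}E=E$.
Applying it to $s(C)h$ shows that $C$ vanishes on $hE'$, so $hE'=E'$.
\end{proof}

Extend endomorphisms of $E'$ by zero on $b_0$, and consider the Lie algebra
$$\mathfrak h=\{\eta\in\mathfrak{gl}(E'):\pm\eta\in\W\}.$$

\begin{lemma}\label{inside}
Every return $h$ of sufficiently small size satisfies
$h|_{E'}\in\exp\mathfrak h$.
\end{lemma}

\begin{proof}
Fix a complement $\mathfrak m$ of $\mathfrak h$ in $\mathfrak{gl}(E')$. Write
$h|_{E'}=e^\eta e^\theta$, with $\eta\in\mathfrak h$ and $\theta\in\mathfrak m$
small. By Lemma \ref{split}, $\zeta(h^{\pm1})$ preserves $\R b_0$ and acts on
$E'$ as $h^{\mp1}$. Hence there are small $\tau,\tau'$ with
$$e^\theta=e^{-\eta}e^{\tau\pi}\zeta(h^{-1}),\qquad
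e^{-\theta}=e^{\tau'\pi}\zeta(h)e^\eta.$$
If $\theta\ne0$ along a sequence $h\to I$, Lemma \ref{limit} shows that any limit
of $\theta/\|\theta\|$ lies in $\mathfrak h\cap\mathfrak m=0$. This is absurd.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{unbounded}]
Only returns to which the last two lemmas apply will be considered. If
$hP=g_tP$, then $\gamma=h^{-1}g_t$ preserves the lattice $P$. It also preserves
$E'$, where it acts as a scalar times an element of $\exp\mathfrak h$.

Since $P\in Y_0$, there are returns with $h\to I$ and $t\to\infty$. Along them
\begin{equation}\label{converge}
e^{-t/d}\gamma\longrightarrow\diag(I,0).
\end{equation}
Fix one such $\gamma$ with $m$ eigenvalues of modulus greater than $1$. By Lemma
\ref{pisot}, its characteristic polynomial is irreducible, and the ratios of its
eigenvalues are pairwise distinct. Choose an eigenbasis $(w_i)$ of
$E'\otimes\C$ which is closed under complex conjugation. Let $(\rho_i)$ be the
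dual basis, extended by zero on $b_0$. Conjugation by $\gamma|_{E'}$ preserves
$\mathfrak h$. Therefore $\mathfrak h\otimes\C$ is spanned by diagonal matrices
and by some of the matrices $w_i\rho_j$ with $i\ne j$.

We claim that none of the latter occurs. Suppose that $w_i\rho_j$ does. If
$w_j=\overline{w_i}$, then its conjugate $w_j\rho_i$ occurs as well. So
$\mathfrak h$ contains the algebra $\mathfrak{sl}_2(\R)$ of the corresponding
real plane, and with it a nilpotent matrix of rank one. If
$w_j\ne\overline{w_i}$, the maps $x\mapsto\operatorname{Re}(\tau(\rho_jx)w_i)$,
$\tau\in\C$, belong to $\mathfrak h$ and have square zero. Taking
$\tau=\lambda/(\rho_jx)$ gives a shear with $w=\operatorname{Re}w_i$ and
$\sigma=\operatorname{Re}\rho_j$. Both cases contradict Lemma \ref{shear}.

Thus $\mathfrak h$ is diagonal. Let $h'$ be any other small return, and
$\gamma'=h'^{-1}g_{t'}$ the associated matrix. Then $w_1$ is an eigenvector of
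$\gamma'$. In a basis of $P$, both $\gamma$ and $\gamma'$ have integer entries,
and Galois conjugation permutes the eigenlines of $\gamma$ transitively. So all
$d$ eigenlines of $\gamma$ are eigenlines of $\gamma'$. By \eqref{converge}, they
are also eigenlines of $\diag(I,0)$, and hence one of them is $\R e_d$.

We conclude that every small return preserves $\R e_d$. On the other hand, there
is an arbitrarily small $B\ne0$ with $u(B)P\in Y$. The orbit of $P$ is dense in
$Y$, so $u(B)$ is a limit of small returns. But $u(B)$ does not preserve
$\R e_d$. This contradiction finishes the proof.
\end{proof}

\subsection{Sending unstable Cantor sets to $\kappa^{-1}(c)$}

We return to general $m$ and $n$.

\begin{proposition}\label{insert}
If $F(z_*)>c>F(z_*e^\xi)$ for some $z_*\in Z$ and $\xi\in\W$, then
$HD(\kappa^{-1}(c))\ge H$.
\end{proposition}

\begin{proof}
Fix $0<\alpha<H$. Theorem \ref{LY} and Frostman's lemma give $P_*\in Y$ and a
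probability measure $\nu$ on $\{B:u(B)P_*\in Y\}$ such that balls of radius $r$
have mass $O(r^\alpha)$. Moving $P_*$ along its unstable leaf, we may assume that
$0\in\operatorname{supp}\nu$.

Choose a compact neighbourhood $\mathcal N$ of $z_*$ and numbers
$c_1>c_2>\cdots$ tending to $c$ such that
$$F(a)>c_1\quad\text{and}\quad F(ae^\xi)<c\qquad\text{for all }a\in\mathcal N.$$
All twists will lie in the compact set
$\Omega=\{ae^{\tau\xi}:a\in\mathcal N,\ 0\le\tau\le1\}$. Implied constants may
depend on $\Omega$ and $\xi$.

We use a decreasing sequence of precisions $\delta_k>0$ and a sequence of lengths
$L_k\ge1$, to be fixed in this order. Let $K_k$ be a maximal
$e^{-L_k}$-separated subset of
$\operatorname{supp}\nu\cap\{\|B\|\le\delta_k\}$. Restrict $\nu$ to this ball,
normalize it, and move each point to a nearest point of $K_k$. The resulting
probability $\nu_k$ on $K_k$ satisfies
\begin{equation}\label{frostman}
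\nu_k(\text{ball of radius }r)\le M_kr^\alpha\qquad\text{for }r\ge e^{-L_k},
\end{equation}
with a constant $M_k\ge1$ that does not depend on the lengths.

\smallskip
\emph{The construction.} Some lattice $g_t\Lambda_A$ is as close as we wish to
$z_*P_*$. Write it as $z_*u(B)\zeta s(C)P_*$ with $B$, $C$ and $\zeta-I$ small,
and absorb $u(B)$ into $A$. This gives an initial state, at a time $t_0\ge0$,
whose twist is as close as we wish to $z_*$.

Stage $k\ge1$ begins with a twist $ae^{\tau\xi}$, where $a\in\mathcal N$,
$\tau\in[0,1]$ and $F(ae^{\tau\xi})>c_k$. Let $\tau'\in(\tau,1)$ be the first
parameter after $\tau$ with $F(ae^{\tau'\xi})=c_k$. Choose $P_k\in Y$ with
$f(ae^{\tau'\xi}P_k)=c_k$. The stage has four steps.
\begin{enumerate}
\item Apply Lemma \ref{connect} with precision $\delta_k$, parameter
$\tau'-\tau$ and target $P_k$.
\item Apply it again with precision $\delta_k$, parameter $0$ and target $P_*$.
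\item Choose $B_k\in K_k$ and jump by $u(B_k)$.
\item Wait for a time $L_k$.
\end{enumerate}
Steps (1) and (2) are fixed once $B_1,\dots,B_{k-1}$ are known. Their total
duration $T_k$ depends only on $\delta_k$ and $\xi$. Step (3) takes place at time
$$t_k=t_0+\sum_{j\le k}T_j+\sum_{j<k}L_j.$$

Every twist during the stage is of the form $a'e^{\tau''\xi}$, with
$\tau\le\tau''\le\tau'$ and $\|a'-a\|=O(\delta_k)$. If $\sum\delta_k$ is small,
$a'$ stays in $\mathcal N$ through all stages. By uniform continuity, we can also
choose $\delta_k$ so small that $F>c_{k+1}$ at every twist of stage $k$, and that
$f(zP_k)<c_k+1/k$ for the twist $z$ at the end of step (1). The construction can
therefore be continued indefinitely.

\smallskip
\emph{The Lagrange constant.} Jumps are at least one unit of time apart. By
\eqref{jump}, a jump at time $t$ in stage $k$ changes $A$ by $O(\delta_ke^{-t})$.
So the matrices converge to a limit $A_\infty=A_\infty(B_1,B_2,\dots)$. For every
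state $(A,t,z,C,P)$ of stage $k\ge2$,
$$g_t\Lambda_{A_\infty}=u(e^t(A_\infty-A))\,z\,s(C)P,$$
where $e^t(A_\infty-A)$ and $C$ are $O(\delta_{k-1})$. By \eqref{dani},
$\kappa(A_\infty)$ is the lower limit of $f(zP)$ along the construction. During
stage $k$ this quantity always exceeds $c_{k+1}$, and at some moment it is less
than $c_k+1/k$. Hence $\kappa(A_\infty)=c$.

\smallskip
\emph{The dimension.} Step (3) adds
$e^{-t_k}z_1(I-B_kC)^{-1}B_kz_2^{-1}$ to $A$, with $z\in\Omega$ and
$\|B_k\|,\|C\|\le\delta_k$. All later corrections add up to
$O(\delta_{k+1}e^{-t_k-L_k})$. Since $K_k$ is $e^{-L_k}$-separated and the
precisions are small, there is $\lambda\in(0,1)$ such that
\begin{equation}\label{separate}
\|A_\infty-A'_\infty\|\ge\lambda e^{-t_k}\|B_k-B'_k\|
\end{equation}
whenever two sequences of choices first differ at stage $k$.

Let $\bar\nu$ be the image of $\prod_k\nu_k$ under $A_\infty$. Consider a set of
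small diameter $r>0$, and take $k$ with
$$\lambda e^{-t_k-L_k}\le r<\lambda e^{-t_{k-1}-L_{k-1}}.$$
By \eqref{separate}, the sequences sent into this set share their first $k-1$
terms, and their $k$-th terms lie in a ball of radius $re^{t_k}/\lambda$. By
\eqref{frostman}, the mass of the set is at most
$$M_k\Big(\frac{re^{t_k}}{\lambda}\Big)^{\alpha}\prod_{j<k}M_je^{-\alpha L_j}
=\Big(\frac{re^{t_0}}{\lambda}\Big)^{\alpha}\prod_{j\le k}M_je^{\alpha T_j}.$$
The last product does not depend on the lengths. Choose $L_{k-1}$ so large that
it is at most $e^{L_{k-1}/k}$, which is at most $r^{-1/k}$. The mass is then
$O(r^{\alpha-1/k})$, and $k\to\infty$ as $r\to0$. The mass distribution principle,
applied to $\bar\nu$, gives $HD(\kappa^{-1}(c))\ge\alpha$. Now let $\alpha$ tend
to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Khintchine--Groshev theorem, $\kappa=0$ almost everywhere. So we may take
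$c>0$. By countable stability of the dimension,
$$D(c)=\max\Big\{HD(\kappa^{-1}(c)),\ \sup_{c'>c}D(c')\Big\}.$$
Suppose that $HD(\kappa^{-1}(c))<D(c)$. Then there are $c'>c$ and $\alpha$ with
$$HD(\kappa^{-1}(c))<\alpha<D(c').$$
In the second case of the theorem we can also take $\alpha>mn-1$. Lemma
\ref{entropy} provides an ergodic measure with $H>\alpha$ and $F(I)>c$.

Let $O=\{F>c\}$. Since $HD(\kappa^{-1}(c))<H$, Proposition \ref{insert} shows
that $Oe^\xi\subset\{F\ge c\}$ for every $\xi\in\W$. The set $Oe^\xi$ is open, so
$Oe^\xi\subset O$ by Lemma \ref{nomin}. As $I\in O$, it follows that $F\ge c$ on
all of $S$. Thus $SY$ is contained in the compact set $\{f\ge c\}$, which
contradicts Proposition \ref{unbounded}.
\end{proof}

\appendix
\section{Integer matrices with one small eigenvalue}

The following fact is a case of Mignotte's theorem \cite{Mi} on the conjugates of
Pisot numbers. We include its short proof.

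\begin{lemma}\label{pisot}
Let $\gamma\in SL_d(\Z)$ have eigenvalues $\theta_1,\dots,\theta_d$, with
$|\theta_i|>1$ for $i<d$. Then its characteristic polynomial is irreducible over
$\mathbb Q$. The ratios $\theta_i/\theta_j$, $i\ne j$, are different from $1$ and
from each other.
\end{lemma}

\begin{proof}
Every nonconstant monic factor in $\Z[x]$ has constant term $\pm1$, so it has a
root of modulus at most $1$. The only such root is the simple root $\theta_d$.
Hence the polynomial is irreducible and its roots are distinct.

Suppose that $\prod\theta_i^{k_i}=1$, with integers $k_i$. Since
$\prod\theta_i=1$, we may subtract $\min k_i$ from all the exponents. Apply a
Galois automorphism that sends a root with exponent zero to $\theta_d$. The
relation now involves only nonnegative powers of numbers of modulus greater than
$1$, so all the new exponents vanish. Thus the original $k_i$ are all equal.

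An equality between two ratios is such a relation, with $\sum k_i=0$. All its
exponents are therefore zero, which means that the two ordered pairs of indices
coincide.
\end{proof}

\end{document}
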